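\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\OS}{O_{\mathcal{S}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Phase-field Willmore flow]{A short proof of the sharp interface limit of the phase-field Willmore flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei and Liu proved that, for well-prepared initial data, the gradient flow of the diffuse Willmore energy converges to the Willmore flow while the latter stays smooth. We give a short and self-contained proof of their theorem. We add to the chemical potential a transport term along a suitable extension of the mean curvature vector. This factorizes the nonlinear fourth-order operator, up to a linear second-order remainder with bounded coefficients. The factorization gives both the leading terms of the approximate solution and the stability estimate, with no decomposition along eigenfunctions. With one more Sobolev inequality, the admissible initial error improves from $\e^{7/2}$ to $\e^{5/2}$.
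\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a smooth bounded domain, and let $f(u)=\frac14(u^2-1)^2$. This paper is concerned with the behaviour, for small $\e>0$, of the system
\begin{equation}\label{model}
\left\{
\begin{aligned}
\e^3\p_t\phi_\e&=\e^2\Delta\mu_\e-f''(\phi_\e)\mu_\e,\\
\e\mu_\e&=-\e^2\Delta\phi_\e+f'(\phi_\e)
\end{aligned}\right.
\qquad\text{in }\Omega\times(0,T),
\end{equation}
under the conditions
\begin{equation}\label{BC}
\phi_\e(\cdot,0)=\phi_{\e,0},\qquad \phi_\e=1,\quad \p_\nu\phi_\e=0\quad\text{on }\p\Omega\times(0,T).
\end{equation}
Up to a rescaling of time, this is the $L^2$ gradient flow of the diffuse Willmore energy $\frac1{2\e}\int_\Omega(\e\Delta\phi-\e^{-1}f'(\phi))^2$ of Bellettini and Paolini \cite{BP}. For the variational limit of this energy we refer to R\"oger and Sch\"atzle \cite{RS} and, in higher dimensions, to the recent preprint \cite{FI}.

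The formal expansions of Loreti and March \cite{LM} and of Wang \cite{Wang} (see also \cite{BMO}) predict that the transition layer of $\phi_\e$ moves by the Willmore flow
\begin{equation}\label{willmore}
V=W,\qquad W\triangleq\Delta_\G H+H|A|^2-\tfrac12H^3.
\end{equation}
Here $V$ is the outward normal velocity, $A$ is the second fundamental form, and $H$ is its trace, taken positive on spheres. Fei and Liu \cite{FL} made this prediction rigorous. Their proof, the only one known to us, rests on a long spectral analysis of the linearized operator and on detailed matched asymptotic expansions. Our purpose is to give a simpler one.

\subsection{Statement of Main Results}
Let $\G^0_t=\p\Omega_t^-$, with $\Omega^-_t\Subset\Omega$, be closed embedded hypersurfaces solving \eqref{willmore}, and put $\Omega_t^+=\Omega\setminus\overline{\Omega_t^-}$. As in \cite[Appendix A]{FL}, the flow is taken to be smooth on the closed interval $[0,T]$. Let $d^{(0)}$ be the signed distance to $\G^0_t$, positive in $\Omega_t^+$, and let $\G^0_t(\delta)=\{|d^{(0)}|<\delta\}$. We fix $\delta\in(0,\frac12)$ so small that $\G_t^0(4\delta)\Subset\Omega$ is a tubular neighborhood for all $t$. The optimal profile $\theta(z)=\tanh(z/\sqrt2)$ satisfies
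\begin{equation}\label{profile}
\theta''=f'(\theta),\qquad \sqrt2\,\theta'=1-\theta^2.
\end{equation}
Throughout, $\phi_\e$ is a solution of \eqref{model}--\eqref{BC}, either classical or weak in the sense of Section \ref{sec:conv}.

\begin{theorem}[{Fei--Liu \cite[Theorem 1.1]{FL}}]\label{main}
Let $k\ge10$ be an integer. There is $\e_1>0$ such that for each $\e\in(0,\e_1)$ one can find smooth functions $(\phi_a,\mu_a)$, equal to $(\pm1,0)$ in $\Omega_t^\pm\setminus\G_t^0(2\delta)$, with
\begin{equation}\label{appmodel}
\left\{
\begin{aligned}
\e^3\p_t\phi_a&=\e^2\Delta\mu_a-f''(\phi_a)\mu_a+\e^{k-1}\mathfrak R_1,\\
\e\mu_a&=-\e^2\Delta\phi_a+f'(\phi_a)+\e^{k-1}\mathfrak R_2
\end{aligned}\right.
\qquad\text{in }\Omega\times(0,T),
\end{equation}
where $\mathfrak R_1,\mathfrak R_2$ are bounded uniformly in $(\e,x,t)$. For every $C_{in}>0$ there are $\Lambda>0$ and $T_{max}\in(0,T]$, independent of $\e$, such that
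\begin{equation}\label{initial}
\|\phi_\e(\cdot,0)-\phi_a(\cdot,0)\|_{L^2(\Omega)}\le C_{in}\,\e^{7/2}
\end{equation}
implies
\begin{equation}\label{error}
\|\phi_\e-\phi_a\|_{L^\infty(0,T_{max};L^2(\Omega))}\le\Lambda\,\e^{7/2}
\end{equation}
for all $\e\in(0,\e_1)$. If $C_{in}$ is below a threshold independent of $\e$, then $T_{max}=T$.
\end{theorem}

Our construction gives $\mathfrak R_2=0$ and $\phi_a=\theta(r/\e)+O(\e^2)$. Here $r$ is the signed distance to a normal graph over $\G_t^0$ whose height is $O(\e)$ and vanishes at $t=0$. In particular \eqref{error} yields $\|\phi_\e-\sgn d^{(0)}\|_{L^2(\Omega)}=O(\e^{1/2})$ up to time $T_{max}$.

Fei and Liu leave open whether the exponent $7/2$ is optimal for $N=3$. A few more lines show that it can be lowered.

\begin{theorem}\label{improved}
If $\e_1$ is small enough, the same functions $\phi_a$ have the following properties.
\begin{enumerate}
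\item[(a)] Theorem \ref{main} holds with $\e^{5/2}$ in place of $\e^{7/2}$ in both \eqref{initial} and \eqref{error}.
\item[(b)] With the exponent $7/2$, one can take $T_{max}=T$ for every $C_{in}>0$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the Proof}
Like \cite{FL}, we follow the scheme of de Mottoni and Schatzman \cite{dMS} and of Alikakos, Bates and Chen \cite{ABC}: we build an approximate solution and estimate its distance to the exact one. Set
\begin{equation}\label{FLR}
\begin{gathered}
F(u)\triangleq-\Delta u+\e^{-2}f'(u),\qquad L_u\triangleq-\Delta+\e^{-2}f''(u),\\
R(u)\triangleq\p_tu+L_uF(u).
\end{gathered}
\end{equation}
Then \eqref{model} says that $\mu_\e=\e F(\phi_\e)$ and $R(\phi_\e)=0$. The linearization of $L_uF(u)$ at $\phi_a$ is $L_{\phi_a}^2+\e^{-2}f'''(\phi_a)F(\phi_a)$. The difficulty of the problem is that the last term has size $\e^{-3}$ and changes sign.

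To remove this term, we take a vector field $X$, write $\p_X=X\cdot\nabla$, and put
\begin{equation}\label{GP}
G(u)\triangleq F(u)+\p_Xu,\qquad P\triangleq\p_X^2+\Delta\p_X-\p_X\Delta.
\end{equation}
For every smooth $u$ one has the exact identity
\begin{equation}\label{factor}
L_uF(u)=(L_u-\p_X)G(u)+Pu.
\end{equation}
The operator $P$ is linear and of second order, and it contains no negative power of $\e$. We choose $X$ as an explicit extension of $H\nn$, where $\nn$ is the normal of the interface, with two properties. First, $G(\phi_a)=O(\e^2)$, so that the potential $\e^{-2}f'''(\phi_a)G(\phi_a)$ in the linearization of \eqref{factor} is bounded. Second, $P$ degenerates in the normal direction at the interface, so that the quadratic form of $L_{\phi_a}$ controls it. This leads to a nonlinear form of the spectrum condition.

\begin{theorem}\label{spectral}
Let $\phi_a$ and $X$ be as in Section \ref{sec:app}, and let $M\triangleq L_{\phi_a}+\p_X$. There is $C>0$ such that for all $\e\in(0,\e_1)$, $t\in[0,T]$ and $v\in H^2_0(\Omega)$, the quantity
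\[
\cQ(v)\triangleq\int_\Omega\big(F(\phi_a+v)\,L_{\phi_a+v}v-F(\phi_a)\,L_{\phi_a}v\big)
\]
satisfies
\begin{equation}\label{speccond}
\cQ(v)\ge\frac12\int_\Omega(Mv)^2-C\int_\Omega v^2+\e^{-4}\int_\Omega(v^6-Cv^4).
\end{equation}
\end{theorem}

Estimate \eqref{error} then follows from the ordinary Sobolev and Gr\"onwall inequalities.

Identity \eqref{factor} also shortens the construction of $\phi_a$. We first solve $R(u)=0$ to high order, modulo multiples of $\theta'$, near an \emph{arbitrary} moving hypersurface. By \eqref{factor}, the coefficient of the leading multiple is $\p_t+P$ applied to the signed distance, and this equals $W-V$ on the hypersurface. The later coefficients never have to be computed, since they are removed by a regular perturbation of \eqref{willmore}.

\begin{rmk}
The quadratic part of \eqref{speccond} is a lower bound for the form studied in \cite[Theorem 1.2]{FL}. That theorem splits $v$ along a one-dimensional eigenfunction and bounds both components. Its proof \cite[Sections 4--6]{FL} uses the estimates of Chen \cite{Chen}, the explicit expansion of $\mu_a$ to second order, and several cancellations among singular integrals. Neither the splitting nor these tools are needed here, and we use no result of \cite{FL}. Besides standard calculus on hypersurfaces and the Sobolev inequality, we quote only the solvability of linear parabolic equations on closed manifolds.
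\end{rmk}

\begin{rmk}
Several ingredients have earlier sources. Expanding around an interface that is corrected afterwards is in the spirit of the Hilbert expansion of \cite{CCO} and of infinite-dimensional reduction \cite{dPW}; height functions are used in a similar way in \cite{CHL}. Lemma \ref{lem:AC} is a weighted version of the lower bound of \cite{dMS,Chen}, which we prove by the classical ground state factorization. The shortened normal $\xi$ used there is borrowed from the relative entropy method of Fischer, Laux and Simon \cite{FLS} for the Allen--Cahn equation. Their dissipation also compares the chemical potential with an extended mean curvature vector. The good sign of the highest nonlinear terms, and the gain from separating normal and tangential derivatives, were already used in \cite{FL}. To our knowledge, the use of \eqref{factor} with the field \eqref{defX} is new.
\end{rmk}

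Section \ref{sec:prelim} contains the geometric setting, the proof of \eqref{factor} and the definition of $X$. Section \ref{sec:app} builds $\phi_a$ from an inner expansion, which is derived in Appendix \ref{sec:inner}. Theorem \ref{spectral} is proved in Section \ref{sec:spec}, and Theorems \ref{main} and \ref{improved} in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry of the interface}
Let $\Sigma=\G_0^0$. We parametrize $\G_t^0$ by $\gamma^0(\cdot,t):\Sigma\to\Omega$, with $\p_t\gamma^0$ parallel to the outer unit normal $\nn^0$. If $h\in C^\infty(\Sigma\times[0,T])$ is small in $C^2$, then $\gamma=\gamma^0+h\nn^0$ parametrizes a moving hypersurface $\G_t=\G_t[h]$, which need not solve \eqref{willmore}. Its outer unit normal $\nn$ and the quantities $V,H,|A|^2,W$ are functions of $(s,t)\in\Sigma\times[0,T]$.

Let $r(x,t)$ be the signed distance to $\G_t$. The formula $x=\gamma(s,t)+r\nn(s,t)$ defines smooth coordinates $(r,s)$ on the closure of $\G_t(\delta)\triangleq\{|r|<\delta\}\subset\G^0_t(2\delta)$. Functions of $(s,t)$ are extended to $\G_t(\delta)$ so as to be independent of $r$. In particular $\nn\cdot\nabla H=0$. We recall that
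\begin{equation}\label{geom}
\begin{gathered}
\nabla r=\nn,\qquad \p_tr=-V,\qquad \Delta r=H-|A|^2r+O(r^2),\\
\Delta=\p_r^2+(\Delta r)\,\p_r+\Delta_\G,
\end{gathered}
\end{equation}
where $\Delta_\G$, the Laplace--Beltrami operator of the level sets of $r$, differentiates only in $s$. We write $O(r^j)$ for $r^j$ times a smooth function.

\subsection{The factorization}
\begin{lemma}\label{lem:factor}
Identity \eqref{factor} holds for all smooth $X$ and $u$. Moreover $P=B:\nabla^2+b\cdot\nabla$, where
\[
B\triangleq X\otimes X+\nabla X+(\nabla X)^T,\qquad b\triangleq\p_XX+\Delta X.
\]
\end{lemma}
\begin{proof}
The chain rule gives $\p_XF(u)=L_u\p_Xu+(\Delta\p_X-\p_X\Delta)u$. Hence
\[
(L_u-\p_X)G(u)=L_uF(u)+\big(L_u\p_Xu-\p_XF(u)\big)-\p_X^2u=L_uF(u)-Pu.
\]
The formula for $P$ is the product rule.
\end{proof}

Given $h$ and a smooth function $\beta(s,t)$, we define in $\G_t(\delta)$
\begin{equation}\label{defX}
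X\triangleq a\,\nn-r\nabla H,\qquad a\triangleq H-\tfrac12H^2r+\tfrac14H^3r^2-\e^2\beta.
\end{equation}
The first three terms of $a$ form the Taylor polynomial of the solution of $a^2+2\p_ra=0$, $a|_{r=0}=H$. The function $\beta$ will be fixed in \eqref{U23}.

\begin{lemma}\label{lem:X}
For the field \eqref{defX}, up to terms of the form $\e^2$ times a smooth function of $(x,t,\e)$,
\begin{equation}\label{Bprop}
\nn\cdot B\nn=O(r^2),\qquad B\nn=O(r),\qquad(\p_t+P)r=W-V+O(r).
\end{equation}
\end{lemma}
\begin{proof}
The left-hand sides are polynomials in $\e^2$, so we may take $\e=0$. Since $X\cdot\nn=a$ and $\p_r\nn=0$, we have $\nn\cdot B\nn=a^2+2\p_ra=O(r^2)$.

At $r=0$ we have $X=H\nn$ and $\nabla a=\nabla H-\frac12H^2\nn$. The terms with $\nabla H$ coming from $a\nn$ and from $-r\nabla H$ cancel in the symmetrized gradient, which leaves
\[
\nabla X+(\nabla X)^T=-H^2\,\nn\otimes\nn+2H\nabla^2r.
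\]
Thus $B=2H\nabla^2r$ and $B\nn=0$ at $r=0$.

Finally $\p_Xr=a$, so $Pr=\p_Xa+\Delta a-\p_X\Delta r$. At $r=0$, \eqref{geom} gives
\[
\p_Xa=-\tfrac12H^3,\qquad\Delta a=\tfrac12H^3-\tfrac12H^3+\Delta_\G H,\qquad\p_X\Delta r=-H|A|^2.
\]
Hence $Pr=W$ there.
\end{proof}

\subsection{Conventions}\label{sec:conv}
We always assume $\e\le\frac12$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. Constants $C$, including those implicit in $O(\e^j)$, may depend on $\Omega,\G^0,T,\delta,k$, but not on $\e$, $x$, $t$, $v$ or $C_{in}$.

A weak solution of \eqref{model}--\eqref{BC} is a function $\phi_\e\in C([0,T);L^2)$ with the given initial value, such that $\phi_\e-1\in L^\infty_{loc}((0,T);H_0^2)\cap H^1_{loc}((0,T);L^2)$ and, for almost every $t$,
\begin{equation}\label{weak}
\int_\Omega\big(\psi\,\p_t\phi_\e+F(\phi_\e)L_{\phi_\e}\psi\big)=0\qquad\forall\psi\in H_0^2(\Omega).
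\end{equation}

Let $\cS$ be the space of smooth functions $g(z,s,t)$ on $\R\times\Sigma\times[0,T]$ that decrease rapidly in $z$. This means that $g$ and all its derivatives are $O(|z|^{-\ell})$ for every $\ell$, uniformly in the other variables. We evaluate such functions, and also $\theta$, at $z=r/\e$. The symbol $\OS(\e^j)$ denotes a function on $\G_t(\delta)$ of the form
\[
\e^jg(r/\e,r,s,t,\e),
\]
where $g$ is smooth, up to $|r|=\delta$ and $\e=0$, and decreases rapidly in its first variable. Multiplication by $\theta$ or by a smooth function of $(x,t,\e)$ preserves this class, and so does differentiation in $s$. A factor $r=\e z$ raises $j$ by one. A derivative in $x$ or $t$ lowers $j$ by one. Taylor's formula in $(r,\e)$ gives
\begin{equation}\label{taylor}
\OS(\e^j)=\e^jg_0+\OS(\e^{j+1}),\qquad g_0=g(z,0,s,t,0)\in\cS,
\end{equation}
and this relation determines $g_0$ uniquely.

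\section{Approximate solutions}\label{sec:app}

The following inner expansion is proved in Appendix \ref{sec:inner}.

\begin{proposition}\label{prop:inner}
There are $\e_1>0$ and functions $h_\e(s,t)$, $\beta_\e(s,t)$, smooth in $(\e,s,t)\in[0,\e_1]\times\Sigma\times[0,T]$, such that $h_\e$ vanishes for $\e=0$ and for $t=0$, and the following holds. Let $\G_t=\G_t[h_\e]$, and let $X$ be given by \eqref{defX} with $\beta=\beta_\e$. Then there is a function $u^I$ on $\G_t(\delta)$, $t\in[0,T]$, with
\begin{equation}\label{inner}
u^I=\theta(r/\e)+\OS(\e^2),\qquad G(u^I)=O(\e^2),\qquad R(u^I)=O(\e^{k-4}).
\end{equation}
\end{proposition}

Fix $\zeta\in C_c^\infty((-\delta,\delta))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\delta/2,\delta/2]$. We define on $\Omega\times[0,T]$
\begin{equation}\label{glue}
\begin{gathered}
\phi_a\triangleq\zeta(r)u^I+(1-\zeta(r))\sgn r,\qquad\mu_a\triangleq\e F(\phi_a),\\
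\xi\triangleq(1-\e^2-r^2)\,\zeta(r)\,\nn.
\end{gathered}
\end{equation}
From here until the end of Section \ref{sec:main}, $X$ stands for $\zeta(r)$ times the field of Proposition \ref{prop:inner}, and $G,P,B,b$ are formed with this field. Both $X$ and $\xi$ vanish outside $\G_t(\delta)$, and their derivatives of each order are bounded uniformly in $\e$.

\begin{proposition}\label{prop:app}
The pair $(\phi_a,\mu_a)$ is smooth, equals $(\pm1,0)$ in $\Omega^\pm_t\setminus\G_t^0(2\delta)$, and satisfies \eqref{appmodel} with $\mathfrak R_1=O(1)$ and $\mathfrak R_2=0$. In $\Omega\times[0,T]$ we have
\begin{subequations}
\begin{gather}
\phi_a=O(1),\qquad G(\phi_a)=O(\e^2),\qquad R(\phi_a)=O(\e^{k-4}),\label{H1}\\
\sqrt2\,\e\,\xi\cdot\nabla\phi_a=1-\phi_a^2+O(\e^2),\label{H2}\\
\e^2|p|^2+|p\cdot Bp|\le C\big(|p|^2-(\xi\cdot p)^2\big)\qquad\forall p\in\R^N.\label{H3}
\end{gather}
\end{subequations}
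\end{proposition}
\begin{proof}
Smoothness is clear, and the values away from $\G^0_t$ follow from $\G_t(\delta)\subset\G_t^0(2\delta)$.

Where $|r|\ge\delta/2$, the function $\phi_a-\sgn r$ and all its derivatives are $O(\e^\ell)$ for every $\ell$. This gives \eqref{H1} and \eqref{H2} there. Inequality \eqref{H3} holds there because $|\xi|\le1-\delta^2/4$ and $B$ is bounded.

Where $|r|<\delta/2$, we have $\phi_a=u^I$, so \eqref{H1} follows from \eqref{inner}. The left-hand side of \eqref{H2} equals
\[
\big(1-\e^2(1+z^2)\big)\big(\sqrt2\,\theta'+\OS(\e^2)\big)=\sqrt2\,\theta'+O(\e^2),
\]
so \eqref{H2} follows from \eqref{profile}. Write $p=p_\tau+p_n\nn$ with $p_\tau\perp\nn$. In all of $\G_t(\delta)$ we have $1-|\xi|^2\ge\e^2+r^2$, that is,
\begin{equation}\label{xilower}
|p|^2-(\xi\cdot p)^2\ge|p_\tau|^2+(\e^2+r^2)p_n^2.
\end{equation}
For $|r|<\delta/2$, Lemma \ref{lem:X} gives
\[
|p\cdot Bp|\le C\big(|p_\tau|^2+(|r|+\e^2)|p_\tau||p_n|+(r^2+\e^2)p_n^2\big),
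\]
and \eqref{H3} follows.

Finally, \eqref{appmodel} holds with $\mathfrak R_2=0$ and $\mathfrak R_1=\e^{4-k}R(\phi_a)$.
\end{proof}

\section{Spectrum Condition: Proof of Theorem \ref{spectral}}\label{sec:spec}

In this section $t$ is fixed and $u=\phi_a(\cdot,t)$. We begin with a lower bound for the Allen--Cahn operator.

\begin{lemma}\label{lem:AC}
For every $v\in H_0^2(\Omega)$,
\begin{equation}\label{AC}
\cD(v)\triangleq\int_\Omega\big(|\nabla v|^2-(\xi\cdot\nabla v)^2+v^2\big)\le C\|v\|\big(\|Mv\|+\|v\|\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho=\sqrt2\,\e^{-1}u+\frac12\Div\xi$. Then $\rho^2-\rho\Div\xi=2\e^{-2}u^2+O(1)$. By \eqref{H2}, $\xi\cdot\nabla\rho=\e^{-2}(1-u^2)+O(1)$. Since $f''(u)=3u^2-1$, subtraction gives
\[
\rho^2-\Div(\rho\xi)=\e^{-2}f''(u)+O(1).
\]
Expanding the square and integrating $\rho\,\xi\cdot\nabla(v^2)$ by parts, we get
\[
0\le\int_\Omega(\xi\cdot\nabla v+\rho v)^2\le\int_\Omega\big((\xi\cdot\nabla v)^2+\e^{-2}f''(u)v^2\big)+C\|v\|^2.
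\]
Adding $\cD(v)$ to both sides yields $\cD(v)\le\int_\Omega vL_uv+C\|v\|^2$. It remains to note that $\int_\Omega vL_uv=\int_\Omega vMv+\frac12\int_\Omega v^2\Div X$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{spectral}}]
Multiplying \eqref{factor}, written for a smooth function $w$, by $v\in C_c^\infty(\Omega)$ and integrating by parts gives
\[
\int_\Omega F(w)L_wv=\int_\Omega G(w)\,(L_w+\p_X+\Div X)v+\int_\Omega vPw.
\]
As $H^2(\Omega)\hookrightarrow L^\infty(\Omega)$, this extends by density to $w\in H^2(\Omega)$ and $v\in H^2_0(\Omega)$. We subtract the case $w=u$ from the case $w=u+v$ and obtain $\cQ(v)=I_1+I_2+I_3$, where
\begin{gather*}
I_1=\int_\Omega\big(G(u+v)-G(u)\big)\,(L_{u+v}+\p_X+\Div X)v,\\
I_2=\int_\Omega G(u)\,(L_{u+v}-L_u)v,\qquad I_3=\int_\Omega vPv.
\end{gather*}

\noindent\underline{Estimate of $I_1$.} Put $m=Mv$ and $q=\e^{-2}v^3$. The two factors in $I_1$ are $m+q+e_1$ and $m+3q+e_2$, with
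\[
e_1=3\e^{-2}uv^2,\qquad e_2=6\e^{-2}uv^2+v\Div X.
\]
We have $(m+q)(m+3q)=m^2+4mq+3q^2$ and $e_1^2+e_2^2\le C(v^2+\e^{-4}v^4)$. By Young's inequality, the integrand of $I_1$ is therefore at least
\[
\tfrac34m^2+4mq+q^2-C(v^2+\e^{-4}v^4).
\]
An integration by parts shows that
\[
\int_\Omega mq=\e^{-2}\int_\Omega\Big(3v^2|\nabla v|^2+\big(\e^{-2}f''(u)-\tfrac14\Div X\big)v^4\Big)\ge-C\e^{-4}\int_\Omega v^4.
\]
Hence
\[
I_1\ge\tfrac34\|Mv\|^2-C\|v\|^2+\e^{-4}\int_\Omega(v^6-Cv^4).
\]

\noindent\underline{Estimate of $I_2$.} Since $(L_{u+v}-L_u)v=\e^{-2}(6uv^2+3v^3)$, \eqref{H1} gives
\[
|I_2|\le C\int_\Omega(v^2+|v|^3)\le C\int_\Omega(v^2+v^4).
\]

\noindent\underline{Estimate of $I_3$.} By Lemma \ref{lem:factor} and integration by parts,
\[
I_3=-\int_\Omega\nabla v\cdot B\nabla v+\frac12\int_\Omega v^2\Div(\Div B-b).
\]
So \eqref{H3} and Lemma \ref{lem:AC} give $|I_3|\le C\cD(v)\le\frac14\|Mv\|^2+C\|v\|^2$.

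The sum of the three estimates is \eqref{speccond}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{improved}}\label{sec:main}

Let $v=\phi_\e-\phi_a$. Since $\phi_a=1$ near $\p\Omega$, we have $v(\cdot,t)\in H_0^2(\Omega)$ for almost every $t$. Taking $\psi=v$ in \eqref{weak} and using \eqref{H1}, we find
\begin{equation}\label{energy}
\frac12\frac d{dt}\|v\|^2+\cQ(v)=-\int_\Omega R(\phi_a)v\le\|v\|^2+C\e^{2k-8}.
\end{equation}

\begin{lemma}\label{lem:ode}
Suppose that for some $\sigma\ge0$,
\begin{equation}\label{sobolev}
\|\psi\|_6^3\le C\e^{-\sigma}\cD(\psi)^{3/2}\qquad\forall\psi\in H_0^2(\Omega).
\end{equation}
Then
\begin{equation}\label{ode}
\frac d{dt}\|v\|^2\le C_0\big(\|v\|^2+\e^{-16-4\sigma}\|v\|^{10}+\e^{2k-8}\big),
\end{equation}
with $C_0$ independent of $\e$ and $C_{in}$.
\end{lemma}
\begin{proof}
We apply H\"older's inequality, \eqref{sobolev}, \eqref{AC} and Young's inequality in turn:
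\begin{align*}
C\e^{-4}\|v\|_4^4\le C\e^{-4}\|v\|\,\|v\|_6^3
&\le C\e^{-4-\sigma}\|v\|^{5/2}\big(\|Mv\|+\|v\|\big)^{3/2}\\
&\le\tfrac12\|Mv\|^2+\tfrac12\|v\|^2+C\e^{-16-4\sigma}\|v\|^{10}.
\end{align*}
Now insert \eqref{speccond} into \eqref{energy} and use this bound for the quartic term.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Proposition \ref{prop:app} provides the approximate solution, so it remains to prove \eqref{error}. By \eqref{H3}, $\|\nabla\psi\|^2\le C\e^{-2}\cD(\psi)$. Since $N\le3$, the Sobolev inequality $\|\psi\|_6\le C\|\nabla\psi\|$ gives \eqref{sobolev} with $\sigma=3$. By \eqref{ode} and $k\ge10$, the function $y=\e^{-7}\|v\|^2$ satisfies
\begin{equation}\label{yode}
y'\le C_0(y+y^5+\e),\qquad y(0)\le C_{in}^2.
\end{equation}
As long as $y\le\Lambda^2$, Gr\"onwall's inequality gives
\begin{equation}\label{gronwall}
y(t)\le(C_{in}^2+\e)\exp\big(C_0(1+\Lambda^8)t\big).
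\end{equation}
Because $y$ is continuous, \eqref{error} follows whenever the right-hand side of \eqref{gronwall} is less than $\Lambda^2$ at $t=T_{max}$. We decrease $\e_1$ so that $\e_1\le\frac13e^{-2C_0T}$. Then this condition holds in both of the following cases.
\begin{itemize}
\item $C_{in}$ is arbitrary, $\Lambda^2=3(C_{in}^2+1)$ and $T_{max}=\min\{T,\,C_0^{-1}(1+\Lambda^8)^{-1}\}$.
\item $C_{in}^2\le\frac13e^{-2C_0T}$, $\Lambda=1$ and $T_{max}=T$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{improved}}]
We claim that \eqref{sobolev} holds with $\sigma=1$. The function $(1-\zeta(r))\psi$ is supported where $|\xi|\le1-\delta^2/4$, so $\|(1-\zeta)\psi\|_6^2\le C\cD(\psi)$. For the remaining part, set
\[
\tilde\psi(z,s)=\zeta(\e z)\,\psi\big(\gamma(s,t)+\e z\,\nn(s,t)\big),
\]
extended by zero to $\R\times\Sigma$. By \eqref{xilower}, $\|\tilde\psi\|^2_{H^1(\R\times\Sigma)}\le C\e^{-1}\cD(\psi)$. Summing the Sobolev inequality over the cylinders $(j,j+1)\times\Sigma$ shows that $H^1(\R\times\Sigma)\hookrightarrow L^6(\R\times\Sigma)$. Hence
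\[
\|\zeta\psi\|_6^3\le C\e^{1/2}\|\tilde\psi\|^3_{L^6(\R\times\Sigma)}\le C\e^{-1}\cD(\psi)^{3/2},
\]
which proves the claim. By \eqref{ode}, the function $\e^{-5}\|v\|^2$ now satisfies \eqref{yode}, and (a) follows as before.

For (b), let $y=\e^{-7}\|v\|^2$ again. Then \eqref{ode} with $\sigma=1$ gives $y'\le C_0(y+\e^8y^5+\e)$. Put $\Lambda_1^2=2(C_{in}^2+1)e^{2C_0T}$. If $\e\le1/\Lambda_1$, then $y'\le2C_0(y+1)$ as long as $y\le\Lambda_1^2$, so $y\le\Lambda_1^2/2$ up to time $T$. If $\e>1/\Lambda_1$, we use $v^6-Cv^4\ge-C^2v^2$ in \eqref{speccond}, and \eqref{energy} gives $y'\le C\Lambda_1^4(y+1)$. In both cases $y$ is bounded on $[0,T)$ independently of $\e$.
\end{proof}

\begin{rmk}
We describe some admissible initial data. At $t=0$ we have $r=d^{(0)}$. By \eqref{U23} below, $u^I=\theta+\e^2U_2+\OS(\e^3)$ with $U_2=(\frac12H^2-|A|^2)\LL^{-1}(z\theta')$, and at $t=0$ this function depends only on $\G^0_0$. A term $\OS(\e^j)$ has $L^2$ norm $O(\e^{j+1/2})$. Therefore
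\[
\phi_{\e,0}=\zeta(r)\,(\theta+\e^2U_2)+(1-\zeta(r))\sgn r
\]
satisfies \eqref{initial} for some $C_{in}$. Up to $O(\e^{7/2})$ in $L^2$, these are the data of \cite[Remark 7.1]{FL}. By Theorem \ref{improved}(b), they give convergence on the whole time interval. If the corrector $\e^2U_2$ is omitted, Theorem \ref{improved}(a) still applies.
\end{rmk}

\appendix
\section{Inner expansions}\label{sec:inner}

This appendix proves Proposition \ref{prop:inner}. Let $\LL=-\p_z^2+f''(\theta)$, and let $\cS_\perp$ consist of those $g\in\cS$ with $\int_\R g\theta'\,dz=0$ for all $(s,t)$. The next lemma is classical (compare \cite[Lemma 4.1]{ABC}).

\begin{lemma}\label{lem:solve}
The operator $\LL$ has a linear right inverse $\LL^{-1}:\cS_\perp\to\cS_\perp$. It acts in $z$ alone and preserves smooth dependence on parameters.
\end{lemma}
\begin{proof}
Since $\LL\theta'=0$, the function
\[
U(z)=\theta'(z)\int_0^z\frac{J(y)}{\theta'(y)^2}\,dy,\qquad J(y)=\int_y^\infty g\theta'=-\int_{-\infty}^yg\theta',
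\]
solves $\LL U=g$. As $\theta'$ is comparable to $e^{-\sqrt2|z|}$, we have $|J(y)|\le C_\ell(1+|y|)^{-\ell}\theta'(y)$ for every $\ell$. Hence
\[
|U(z)|\le C_\ell\int_0^{|z|}e^{-\sqrt2(|z|-y)}(1+y)^{-\ell}\,dy\le C_\ell'(1+|z|)^{-\ell}.
\]
The same decay holds for $\p_zU=-\sqrt2\,\theta U+J/\theta'$ and, by the equation, for higher derivatives in $z$. Derivatives in the other variables commute with the formula. We let $\LL^{-1}g$ be $U$ minus its $L^2(\R)$-projection onto $\theta'$.
\end{proof}

\subsection{Expansion around an arbitrary interface}
In this subsection $h$ is independent of $\e$.

\begin{lemma}\label{lem:profiles}
To each smooth $h$ that is small in $C^2$ one can assign functions $\beta,c_3,c_4,\ldots$ in $C^\infty(\Sigma\times[0,T])$ and $U_2,U_3,\ldots$ in $\cS$, with $c_3=W-V$, such that the following holds near $\G_t[h]$. For every $K\ge3$, the function $u_K=\theta+\sum_{j=2}^K\e^jU_j$ satisfies
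\begin{equation}\label{expansion}
G(u_K)=\OS(\e^2),\qquad\e^4R(u_K)=\sum_{j=3}^K\e^jc_j\,\theta'+\OS(\e^{K+1}),
\end{equation}
where $X$ is given by \eqref{defX}. If $h$ depends smoothly on finitely many parameters, then so do all these functions and the remainders, with bounds that are uniform on compact sets of parameters.
\end{lemma}
\begin{proof}
\underline{The $\e^2$- and $\e^3$-scales.} By \eqref{geom} and \eqref{defX},
\[
\e^2G(u)=-\e^2\p_r^2u+f'(u)+\e^2(a-\Delta r)\p_ru-\e^2(\Delta_\G+r\nabla H\cdot\nabla)u,
\]
and
\[
a-\Delta r=\alpha_1r+\alpha_2r^2-\e^2\beta+O(r^3).
\]
Here $\alpha_1=|A|^2-\frac12H^2$, and $\alpha_2(s,t)$ does not depend on $\beta$. The operator $\Delta_\G+r\nabla H\cdot\nabla$ differentiates only in $s$, so it annihilates $\theta(r/\e)$. For any choice of $U_j\in\cS$ we therefore have
\[
\e^2G(u_K)=\e^2\big(\LL U_2+\alpha_1z\theta'\big)+\e^3\big(\LL U_3+(\alpha_2z^2-\beta)\theta'\big)+\OS(\e^4).
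\]
Since $\int_\R z\theta'^2\,dz=0$, Lemma \ref{lem:solve} allows us to define
\begin{equation}\label{U23}
\begin{gathered}
\beta=\alpha_2\,\frac{\int_\R z^2\theta'^2\,dz}{\int_\R\theta'^2\,dz},\qquad U_2=-\alpha_1\LL^{-1}(z\theta'),\\
U_3=\LL^{-1}\big((\beta-\alpha_2z^2)\theta'\big).
\end{gathered}
\end{equation}
Then $G(u_K)=\OS(\e^2)$, whatever $U_4,\ldots,U_K$ may be.

It follows that $(L_{u_3}-\p_X)G(u_3)=\OS(1)$. Also $(\p_t+P)(u_3-\theta)=\OS(1)$, because $P$ has order two. Identity \eqref{factor} and Lemma \ref{lem:X} now give
\begin{align*}
R(u_3)&=\e^{-2}(\nn\cdot B\nn)\,\theta''+\e^{-1}\big((\p_t+P)r\big)\,\theta'+\OS(1)\\
&=\e^{-1}(W-V)\,\theta'+\OS(1).
\end{align*}
This is \eqref{expansion} for $K=3$.

\smallskip
\noindent\underline{The higher scales.} Suppose that \eqref{expansion} holds for some $K\ge3$. By \eqref{taylor}, the remainder in its second formula can be written as
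\[
\e^{K+1}(c_{K+1}\theta'+g)+\OS(\e^{K+2}),\qquad g\in\cS_\perp.
\]
This defines $c_{K+1}$. Now add $\e^{K+1}U$ to $u_K$, where $U\in\cS$. Then $\e^2F(u_K)$ changes by $\e^{K+1}\LL U+\OS(\e^{K+2})$, and $f''(u_K)$ changes by $\OS(\e^{K+1})$. Note that $\e^2F(u_K)=\OS(\e)$ and
\[
\e^4R(u)=\e^4\p_tu+\big(-\e^2\Delta+f''(u)\big)\big(\e^2F(u)\big).
\]
Hence $\e^4R(u_K)$ changes by $\e^{K+1}\LL^2U+\OS(\e^{K+2})$. The choice $U_{K+1}=-\LL^{-1}\LL^{-1}g$ gives \eqref{expansion} for $K+1$.

Each object above is obtained from the coordinates $(r,s)$ of $\G_t[h]$ by finitely many algebraic operations, differentiations, Taylor expansions with integral remainder, integrations against $\theta'$ and applications of $\LL^{-1}$. All of these preserve smooth dependence on parameters and locally uniform decay in $z$.
\end{proof}

\subsection{Choice of the interface}
We use the following classical fact; see \cite[Section 7]{HP} or \cite[Section 2]{MM}. Let the closed manifold $\Sigma$ carry a smooth family of metrics, $t\in[0,T]$, with Laplacians $\Delta_t$. Let $\mathcal T$ be a linear differential operator on $\Sigma$ of order at most three, with coefficients smooth on $\Sigma\times[0,T]$. Then for each $g\in C^\infty(\Sigma\times[0,T])$ the linear problem
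\begin{equation}\label{parabolic}
\p_t\eta+\Delta_t^2\eta+\mathcal T\eta=g,\qquad\eta(\cdot,0)=0,
\end{equation}
has a solution $\eta\in C^\infty(\Sigma\times[0,T])$.

With the functions $c_j=c_j[h]$ of Lemma \ref{lem:profiles}, put
\[
c(\e,h)\triangleq\sum_{j=3}^k\e^{j-3}c_j[h].
\]

\begin{lemma}\label{lem:height}
For every $\ell\ge1$ there is a polynomial $h_\e=\sum_{j=1}^{\ell-1}\e^j\eta_j$, with $\eta_j\in C^\infty(\Sigma\times[0,T])$ and $\eta_j(\cdot,0)=0$, such that $c(\e,h_\e)=O(\e^\ell)$.
\end{lemma}
\begin{proof}
For $\ell=1$ take $h_\e=0$. Indeed $c_3[0]=0$, because $\G^0$ solves \eqref{willmore}.

Suppose that $h_\e$ has been found for some $\ell\ge1$. For a smooth function $\eta(s,t)$, let $\Phi(\e,\lambda)=c(\e,h_\e+\lambda\eta)$. By Lemma \ref{lem:profiles}, $\Phi$ is smooth in $(\e,\lambda,s,t)$ for $(\e,\lambda)$ near $(0,0)$. Thus $\Phi(\e,0)=\e^\ell g+O(\e^{\ell+1})$, where $g(s,t)$ is smooth and independent of $\eta$. Since $2\ell\ge\ell+1$, Taylor's formula gives
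\begin{equation}\label{Phi}
\Phi(\e,\e^\ell)=\e^\ell\big(g+\p_\lambda\Phi(0,0)\big)+O(\e^{\ell+1}).
\end{equation}
Now $\p_\lambda\Phi(0,0)$ is the first variation of $W-V$ at $\G^0$ in the direction $\eta\nn^0$. The variation of $V$ is $\p_t\eta$, that of $H$ is $-\Delta_{\G^0_t}\eta-|A|^2\eta$, and that of the metric is $2\eta A$. The variation of $|A|^2$ involves at most two derivatives of $\eta$ in $s$. Therefore
\[
\p_\lambda\Phi(0,0)=-\big(\p_t\eta+\Delta_{\G^0_t}^2\eta+\mathcal T\eta\big),
\]
where $\mathcal T$ has order at most two and smooth coefficients determined by $\G^0$. Let $\eta_\ell$ solve \eqref{parabolic}. By \eqref{Phi}, the polynomial $h_\e+\e^\ell\eta_\ell$ has the required property for $\ell+1$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:inner}}]
Take $h_\e$ from Lemma \ref{lem:height} with $\ell=k-3$. Choose $\e_1$ so that $h_\lambda$ is small in $C^2$ for $\lambda\in[0,\e_1]$. Apply Lemma \ref{lem:profiles} with $K=k$ to the smooth family $h_\lambda$. Its conclusions are uniform in $\lambda$, so we may set $\lambda=\e$. This defines $\beta_\e$ and $u^I=u_k$, and the first two relations in \eqref{inner} hold. Finally, \eqref{expansion} gives
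\[
\e^4R(u^I)=\e^3c(\e,h_\e)\,\theta'+O(\e^{k+1})=O(\e^k).\qedhere
\]
\end{proof}

\end{document}
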